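\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,enumerate,indentfirst,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\title{Short proofs for subgraphs with degrees of prescribed residues in the random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ferber, Hardiman and Krivelevich settled a conjecture of Scott by proving that, subject to a necessary parity condition, $G_{n,1/2}$ can with high probability be split into $q+1$ induced subgraphs in which every degree is $r\pmod q$. They also found the largest order of one such subgraph, and of an induced subgraph with a given distribution of degrees modulo $q$. We derive all three theorems from one short lemma on random bipartite and tripartite graphs. The proofs are self-contained and cover all $q\ge2$ at once. They also replace the error term $O(\log^{10}n)$ for the largest subgraph by an arbitrary function tending to infinity.
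\end{abstract}

\section{Introduction}

By a theorem of Gallai (see \cite[Ex.~5.17]{lovasz}), the vertices of any graph can be divided between two induced subgraphs in which all degrees are even. The larger of the two covers at least half of the graph. Thus there are two questions to ask about other residues and moduli: how large can one such subgraph be, and how many are needed to partition the vertex set?

For the first question, write $f(G,r,q)$ for the largest order of an induced subgraph of $G$ in which every degree is $r\pmod q$, or $0$ if there is none. If $G$ has $n$ vertices, none of them isolated, then $f(G,1,2)\ge n/10000$ by a theorem of Ferber and Krivelevich \cite{FK}, which Zeng \cite{zeng} has improved to $n/5$. For the binomial random graph, Scott \cite{scott92} proved that with high probability $f(G_{n,1/2},1,2)=(c+o(1))n$, where $c\approx0.7729$. Ferber, Hardiman and Krivelevich \cite{FHK} extended this to all $r$ and $q$, proving the following theorem with $O(\log^{10}n)$ in place of $\omega(n)$.

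\begin{theorem}\label{thm:one}
Fix integers $q\ge2$ and $0\le r<q$, and let $\omega(n)\to\infty$. Let $k$ be the largest integer with $\binom nk q^{-k}\ge1$. Then with high probability $|f(G_{n,1/2},r,q)-k|\le\omega(n)$.
\end{theorem}

One can also prescribe the proportion of vertices with each residue. Let $\bs\alpha=(\alpha_0,\dots,\alpha_{q-1})$ be a probability vector. A \emph{rounding} of an integer $m$ is a vector $\bs m=(m_0,\dots,m_{q-1})$ with sum $m$ and with $m_i\in\{\lfloor\alpha_im\rfloor,\lceil\alpha_im\rceil\}$ for all $i$. Let $f(G,\bs\alpha,q)$ be the largest $m$ such that, for some rounding $\bs m$, some induced subgraph of $G$ has exactly $m_i$ vertices of degree $i\pmod q$ for each $i$.

\begin{theorem}[\cite{FHK}]\label{thm:dist}
Fix $q\ge2$ and $\bs\alpha$. Let $k$ be the largest integer all of whose roundings satisfy
\[
\binom nk\binom{k}{k_0,\dots,k_{q-1}}q^{-k}\ge1.
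\]
Then with high probability $|f(G_{n,1/2},\bs\alpha,q)-k|=o(n)$.
\end{theorem}

For the second question, an \emph{$(r,q)$-partition} of $G$ is a vertex partition in which every vertex has $r\pmod q$ neighbours in its own part, and $p(G,r,q)$ is the least number of parts in such a partition. Scott \cite{scott01} showed that with high probability $p(G_{n,1/2},1,2)\le3$ for even $n$, and conjectured that boundedly many parts suffice for every $r$ and $q$. This was confirmed in \cite{FHK}.

\begin{theorem}[\cite{FHK}]\label{thm:packing}
Fix integers $q\ge2$ and $0\le r<q$. If $q$ is even and $r$ is odd, let $n$ be even. Then with high probability $G_{n,1/2}$ has an $(r,q)$-partition into $q+1$ parts of size $n/(q+1)+O(1)$. In particular, $p(G_{n,1/2},r,q)\le q+1$.
\end{theorem}

The assumption on $n$ is left unstated in \cite{FHK}, but it is necessary, as a graph with all degrees odd has even order. Balister, Powierski, Scott and Tan \cite{BPST} found the limiting distribution of the number of $(r,q)$-partitions with $q$ parts. It follows from their work that $q+1$ cannot be lowered, except in Gallai's case $(r,q)=(0,2)$.

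Our purpose is to give simpler proofs of these theorems. The argument in \cite{FHK} rests on three Fourier estimates: for a sum of random bits, for a symmetric random matrix, and for a rectangular one. For Theorem~\ref{thm:packing} these are combined with a three-stage exposure, a hypergeometric tail bound and separate treatments of two kinds of exceptional pairs of partitions. We use a single estimate instead, Lemma~\ref{lem:key}. It says that if a set is split into three large blocks, then the edges between the blocks already equidistribute its degrees modulo $q$, whatever happens inside the blocks. With two blocks, we still get an upper bound that loses only a constant factor. We can therefore expose one candidate set or partition completely and apply the lemma directly to a second one. All exceptional pairs of partitions are then handled by one count.

Several ingredients come from earlier work. The choice of random variables for the second moment method, the Fourier expansion and the division into typical and atypical pairs are from \cite{FHK}. The devices of counting ``conflicts'' against a most common value, and of sorting partitions according to which of their intersections are large, appear in \cite{BPST}, in a longer computation of all moments for $q$ parts. Most common values are also used in the proof of \cite[Lemma~2.6]{FHK}. What we add is the block form of the lemma, which has a very short proof, and the deductions from it.

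\paragraph{Notation}
Throughout, $G=G_{n,1/2}$ has vertex set $[n]$, the modulus $q\ge2$ is fixed and $n$ is large. We put
\[
L=\lceil n^{2/3}\rceil,\qquad \kappa=\gcd(2,q),\qquad e_q(a)=e^{2\pi ia/q}.
\]
For $S\subseteq[n]$, let $\bs d(S)\in\Z_q^S$ be the vector of degrees of the induced subgraph $G[S]$, reduced modulo $q$. We identify $\Z_q^S$ with $\Z_q^{|S|}$ by listing $S$ in increasing order. A vector over $\Z_q$ is \emph{feasible} if $q$ is odd, or if $q$ is even and the sum of its entries is even. Every degree vector is feasible.

\section{Auxiliary results}

\subsection{The second moment bound}

For a nonnegative random variable $X$ with positive mean, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:second}
\Prb[X>0]\ge \E[X]^2/\E[X^2].
\end{equation}

\subsection{The key lemma}

Suppose that a set $S\subseteq[n]$ is partitioned into blocks. A pair of vertices is \emph{crossing} if its ends lie in two different blocks.

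\begin{lemma}\label{lem:key}
Let $S\subseteq[n]$ be partitioned into two or three blocks, each of size at least $L$. Let $\Prb'$ denote probability conditioned on any outcome of any set of non-crossing pairs, and let $\bs x\in\Z_q^S$ be feasible.
\begin{enumerate}[(a)]
\item With two blocks, $\Prb'[\bs d(S)=\bs x]\le(q+o(1))q^{-|S|}$.
\item With three blocks, $\Prb'[\bs d(S)=\bs x]=(\kappa+o(1))q^{-|S|}$.
\end{enumerate}
The error terms are bounded in terms of $n$ and $q$ only.
\end{lemma}

With no conditioning, part (b) gives a version of \cite[Lemma~2.5]{FHK}:
\begin{equation}\label{eq:plain}
\Prb[\bs d(S)=\bs x]=(\kappa+o(1))q^{-|S|}\qquad\text{if $|S|\ge3L$ and $\bs x$ is feasible.}
\end{equation}

\subsection{Proof of the key lemma}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
By averaging, we may condition on all non-crossing pairs. Subtract from $\bs x$ the degree vector of the edges inside the blocks. The result $\bs y$ is feasible, and $\bs d(S)=\bs x$ exactly when the crossing edges have degree vector $\bs y$. By orthogonality of characters and independence of the crossing pairs,
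\begin{equation}\label{eq:fourier}
q^{|S|}\,\Prb'[\bs d(S)=\bs x]=\sum_{\bs\ell\in\Z_q^S}e_q(-\bs\ell\cdot\bs y)\prod_{uv\text{ crossing}}\frac{1+e_q(\ell_u+\ell_v)}2.
\end{equation}
Call a crossing pair $uv$ a \emph{conflict} of $\bs\ell$ if $\ell_u+\ell_v\ne0$. A conflict contributes a factor of absolute value at most $\rho:=\cos(\pi/q)<1$, and any other crossing pair contributes the factor $1$.

Let $Z$ be the set of vectors that are constant on each block and have no conflict. With two blocks the values are $a$ and $-a$, so $Z$ gives $q$ terms of absolute value $1$. With three blocks the values satisfy $a+b=b+c=c+a=0$, that is, $a=b=c$ and $2a=0$. Then $Z$ gives $\kappa$ terms, each equal to $1$ because $\bs y$ is feasible. It remains to show that the vectors outside $Z$ contribute $o(1)$ to \eqref{eq:fourier}.

Given $\bs\ell\notin Z$, choose a most common value of $\bs\ell$ in each block, and let $\bs\ell^*$ take that value on the whole block. Then $\bs\ell$ and $\bs\ell^*$ agree on at least $L/q$ vertices of each block.

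If $\bs\ell^*\notin Z$, then its values on some two blocks have a nonzero sum, so $\bs\ell$ has at least $(L/q)^2\ge n^{4/3}/q^2$ conflicts. All such $\bs\ell$ together contribute at most $q^n\rho^{n^{4/3}/q^2}=o(1)$.

If $\bs\ell^*\in Z$, then $\bs\ell$ differs from $\bs\ell^*$ at some number $j\ge1$ of vertices. Each of them is in conflict with every vertex of another block at which the two vectors agree, so $\bs\ell$ has at least $jL/q$ conflicts. All such $\bs\ell$ together contribute at most
\[
|Z|\sum_{j\ge1}(nq)^j\rho^{jL/q}=o(1).\qedhere
\]
\end{proof}

\section{Large induced subgraphs}

Theorems~\ref{thm:one} and~\ref{thm:dist} share one second moment calculation. Let $m=\Theta(n)$ with $m\le n$, and let $T\subseteq\Z_q^m$ be a set of feasible vectors. Call an $m$-set $I\subseteq[n]$ \emph{good} if $\bs d(I)\in T$, and let $X$ count the good sets. By \eqref{eq:plain},
\begin{equation}\label{eq:mean}
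\mu:=\E[X]=(\kappa+o(1))\binom nm|T|\,q^{-m}.
\end{equation}

\begin{claim}\label{cl:sets}
Suppose that $\mu=e^{\Omega(n)}$, or that $|T|=1$ and $\mu\to\infty$. Then with high probability there is a good set.
\end{claim}

\begin{proof}
Since $\E[X^2]=\sum_I\Prb[I\text{ is good}]\cdot\E[X\mid I\text{ is good}]$, by \eqref{eq:second} it is enough to show that $\E[X\mid G[I]]\le(1+o(1))\mu$ for every $m$-set $I$ and every outcome of $G[I]$.

Consider an $m$-set $J$ with $|J\setminus I|\ge2L$. Take two blocks of size $L$ inside $J\setminus I$, and let the rest of $J$ be the third block. No crossing pair lies inside $I$, so by Lemma~\ref{lem:key}(b) the set $J$ is good with conditional probability $(\kappa+o(1))|T|q^{-m}$. Such sets contribute at most $(1+o(1))\mu$. There are at most $(n+1)^{4L}=e^{o(n)}$ other sets $J$, which settles the case $\mu=e^{\Omega(n)}$.

When $|T|=1$ we use a standard observation (compare \cite[Observation~2.1]{ferber}). If $J\ne I$, pick $u\in J\setminus I$ and expose all pairs not containing $u$. For each $v\in J\setminus\{u\}$, at most one of the two states of $uv$ gives $v$ the required residue, so $J$ is good with conditional probability at most $2^{1-m}$. Hence the other sets, including $I$, contribute at most $1+e^{o(n)}2^{1-m}=o(\mu)$.
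\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}

\begin{proof}
We may assume that $\omega=\omega(n)$ is an integer and $\omega\le\sqrt n$. Put $g(m)=\binom nmq^{-m}$. As $g(m)\ge(n/(qm))^m$, we have $k\ge\lfloor n/q\rfloor$. So for $k-\omega\le m<n$,
\[
\frac{g(m+1)}{g(m)}=\frac{n-m}{q(m+1)}\le1-\frac1q+o(1)\le\theta:=1-\frac1{2q}.
\]
By \eqref{eq:plain} and $g(k+1)<1$, the expected number of sets $I$ with $|I|>k+\omega$ and $\bs d(I)=(r,\dots,r)$ is $O\big(\sum_{m>k+\omega}g(m)\big)=O(\theta^{\omega})=o(1)$. This gives the upper bound.

For the lower bound, let $m$ be the even member of $\{k-\omega,k-\omega+1\}$. Then $(r,\dots,r)\in\Z_q^m$ is feasible, and $g(m)\ge\theta^{1-\omega}g(k)\to\infty$. Apply Claim~\ref{cl:sets} with $T=\{(r,\dots,r)\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dist}}

\begin{proof}
For a rounding $\bs m$ of $m\le n$, let $T_{\bs m}\subseteq\Z_q^m$ consist of the vectors with $m_i$ entries equal to $i$ for each $i$, and put $g(\bs m)=\binom nm|T_{\bs m}|q^{-m}$. By Stirling's formula, $\log g(\bs m)=n\varphi(m/n)+O(\log n)$ uniformly, where (with $0\log0=0$)
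\[
\varphi(x)=-x\log x-(1-x)\log(1-x)-cx,\qquad c=\log q+\sum_i\alpha_i\log\alpha_i\ge0.
\]
The function $\varphi$ is strictly concave and is positive for small $x>0$, while $\varphi(0)=0\ge\varphi(1)$. So for some $x_0\in(0,1]$ it is positive on $(0,x_0)$ and negative on $(x_0,1]$. It follows that $k=x_0n+o(n)$.

Fix $0<\varepsilon<x_0$. For $m\ge(x_0+\varepsilon)n$, each of the at most $2^q$ roundings has $g(\bs m)=e^{-\Omega(n)}$. By \eqref{eq:plain} and a union bound, with high probability $f(G,\bs\alpha,q)<(x_0+\varepsilon)n$. For $m=(x_0-\varepsilon)n+O(1)$, every rounding has $g(\bs m)=e^{\Omega(n)}$. Claim~\ref{cl:sets} then gives $f(G,\bs\alpha,q)\ge m$ with high probability, provided that the vectors in some $T_{\bs m}$ are feasible. As $\varepsilon$ is arbitrary, it only remains to show, for even $q$, that one of any two consecutive integers $m$ has a rounding with $\sum_{i\text{ odd}}m_i$ even.

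Let $\beta=\sum_{i\text{ odd}}\alpha_i$. Since $0\le\beta\le1$, two consecutive multiples of $\beta$ cannot both be odd integers. So for one of the two values of $m$ there is an even $b\in\{\lfloor\beta m\rfloor,\lceil\beta m\rceil\}$. Any finite list of reals can be rounded so that its sum becomes the floor or the ceiling of the original sum, as we prefer: round all terms down, then switch to rounding up one term at a time. Round the numbers $\alpha_im$ with $i$ odd to have sum $b$, and the others to have sum $m-b$.
\end{proof}

\section{Packing}

We now prove Theorem~\ref{thm:packing}, using only Section~2. Let $t=q+1\ge3$, and fix part sizes $n_1+\dots+n_t=n$ that are as equal as possible, subject to all being even when $q$ is even and $r$ is odd. Then $|n_j-n/t|\le2$, and $(r,\dots,r)\in\Z_q^{n_j}$ is feasible for each $j$.

Let $\mathcal P$ be the set of ordered partitions $\cV=(V_1,\dots,V_t)$ of $[n]$ with $|V_j|=n_j$. By Stirling's formula, $N:=|\mathcal P|=t^ne^{-o(n)}$. Call $\cV$ \emph{good} if it is an $(r,q)$-partition, and let $X$ count the good members of $\mathcal P$. The graphs $G[V_j]$ are independent, so by \eqref{eq:plain} each $\cV$ is good with probability $(1+o(1))\gamma$, where $\gamma=\kappa^tq^{-n}$. Thus $\E[X]=(1+o(1))N\gamma$.

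The \emph{cells} of a pair $(\cU,\cV)\in\mathcal P^2$ are the $t^2$ sets $U_i\cap V_j$. A cell is \emph{large} if it has at least $L$ vertices, and the pair is \emph{typical} if all its cells are large. Let $s_j$ be the number of large cells in $V_j$. Since $n_j\ge tL$, we have $1\le s_j\le t$. Give the pair the weight
\[
w(\cU,\cV)=\prod_{j:\,s_j=1}q^{n_j}.
\]

\begin{claim}\label{cl:pair}
The probability that $\cU$ and $\cV$ are both good is $(1+o(1))\gamma^2$ for a typical pair, and $O(\gamma^2w(\cU,\cV))$ for every pair.
\end{claim}

\begin{proof}
Expose $G[U_1],\dots,G[U_t]$. This decides whether $\cU$ is good. The graphs $G[V_j]$ remain independent, and no pair joining two different cells of $V_j$ has been exposed. If $s_j\ge2$, group the cells of $V_j$ into $\min\{s_j,3\}$ blocks, each containing a large cell, and apply Lemma~\ref{lem:key}. The conditional probability that $\bs d(V_j)=(r,\dots,r)$ is therefore
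\[
(\kappa+o(1))q^{-n_j}\ \text{ if }s_j\ge3,\qquad O(q^{-n_j})\ \text{ if }s_j=2,\qquad \text{at most }1\ \text{ if }s_j=1.
\]
Multiplying over $j$ gives both statements, since a typical pair has $s_j=t\ge3$ for all $j$.
\end{proof}

\begin{claim}\label{cl:count}
The total weight of the atypical pairs is $o(N^2)$.
\end{claim}

\begin{proof}
Fix $\cV$, and fix which of the $t^2$ cells are to be large, with at least one that is not. There are $O(N)$ such choices, and each determines the numbers $s_j$. We count the corresponding partitions $\cU$. At most $t^2L$ vertices lie outside the large cells, and they can be chosen and assigned to parts of $\cU$ in at most $(nt+1)^{t^2L}=e^{o(n)}$ ways. Every other vertex of $V_j$ has $s_j$ possible parts. So these pairs have total weight at most
\[
e^{o(n)}\prod_{j=1}^tb_j^{\,n_j},\qquad\text{where}\quad b_j=\begin{cases}q&\text{if }s_j=1,\\ s_j&\text{if }s_j\ge2.\end{cases}
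\]
Every $b_j$ is at most $t$. Moreover, some $j$ has $s_j\le t-1=q$, and hence $b_j\le q$. The total is thus at most $e^{o(n)}t^n(q/t)^{n/t-2}=o(N)$. Summing over the $O(N)$ choices proves the claim.
\end{proof}

Summing Claim~\ref{cl:pair} over all of $\mathcal P^2$, including the pairs with $\cU=\cV$, and using Claim~\ref{cl:count}, we obtain
\[
\E[X^2]\le(1+o(1))N^2\gamma^2+o(N^2\gamma^2)=(1+o(1))\E[X]^2.
\]
By \eqref{eq:second}, with high probability some member of $\mathcal P$ is good. This proves Theorem~\ref{thm:packing}.\qed

\end{document}
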